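\documentclass[aps,pra,preprint,showpacs,showkeys]{revtex4}
\usepackage{amssymb,bm}
\usepackage{amsmath}
\allowdisplaybreaks

\begin{document}

\title{Coulomb corrections to the spectrum and to the total cross section of high-energy electroproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Coulomb corrections to the energy spectrum of the process $e^-Z\to e^-e^+e^-Z$ are found exactly in $\eta=Z\alpha$ in the leading quasiclassical approximation. The interaction of all four leptons with the atomic field, virtual bremsstrahlung, and the identity of the final electrons are included. At fixed energy fractions the corrections depend neither on screening nor on the initial energy. Unlike those for photoproduction and bremsstrahlung, they are not proportional to the Bethe-Maximon function. The additional term is generated by a function of four impact parameters, which is expressed through one-dimensional Euler integrals. For the Coulomb corrections to the total cross section, previously known analytically in the leading logarithmic approximation, all terms that survive at high energy are obtained.
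\end{abstract}

\pacs{12.20.Ds, 32.80.-t}

\keywords{electroproduction, trident process, Coulomb corrections, screening}

\maketitle

\section{Introduction}

Production of an $e^+e^-$ pair by a fast electron in an atomic field (electroproduction, or the trident process) contributes to electromagnetic showers and to the background in fixed-target experiments. These applications require the energy spectrum of the final particles and the total cross section. For heavy atoms both should be known exactly in $\eta=Z\alpha$, where $Z$ is the nuclear charge number and $\alpha$ is the fine-structure constant, $\hbar=c=1$.

In the Born approximation, the total cross section was studied by Bhabha \cite{Bhabha} and Racah \cite{Racah}. The logarithmic term caused by the identity of the electrons was found in Ref.~\cite{KLS}, and the complete Born result in Ref.~\cite{LLS}. For the spectra of photoproduction and bremsstrahlung, the Coulomb corrections (the exact result minus the Born one) follow a simple rule \cite{BM,DBM,OMW}. One subtracts from the large Born logarithm the function
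\begin{equation}\label{f}
f(\eta)=\eta^2\sum_{n=1}^\infty\frac{1}{n(n^2+\eta^2)}\,.
\end{equation}
The same rule holds for pair production by a projectile that does not interact with the field \cite{NP,IKSS}, see also Ref.~\cite{SR} for the effect of the nuclear size. For such a projectile, the Coulomb corrections to the total cross section are known in the next-to-leading logarithmic approximation \cite{LM}.

For an incoming electron, the amplitude exact in $\eta$ was derived by Krachkov and Milstein \cite{KM16}, who also gave the leading logarithmic term of the Coulomb corrections to the total cross section. They later showed that the interaction of a heavy projectile with the field drops out after integration over its final momentum \cite{KM17a}. In Ref.~\cite{KM17b} they integrated the electron cross section numerically for gold, found the corresponding effect to be small, and concluded that the leading logarithmic coefficient of Ref.~\cite{KM16} must be halved. These results are reviewed in Ref.~\cite{KM19}. As stressed in Ref.~\cite{KM17b}, the leading logarithm alone has poor accuracy. Numerical integration of the quasiclassical amplitude does not cure this, since pairs with energies of the order of the electron mass $m$ contribute to the next logarithmic term. To our knowledge, the Coulomb corrections to the spectrum have not been derived analytically with all diagrams included, and it has not been decided whether they obey the Bethe-Maximon rule.

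In the present paper we derive these corrections, Eq.~\eqref{main}, and show that the rule fails. We then obtain the Coulomb corrections to the total cross section including the term without a logarithm, Eqs.~\eqref{cut} and \eqref{total}. We use the impact-parameter method of Ref.~\cite{BKS}. Similar representations were applied to Coulomb corrections in Refs.~\cite{IM,Tuchin} and to three-parton production in QCD in Ref.~\cite{Iancu}. Throughout, the atom is a static potential $V$ with a pointlike nucleus and a screening radius $r_{scr}\gg1/m$, and the lowest order in $\alpha$ at fixed $\eta$ is considered.

\section{General discussion}\label{general}

We label the incoming electron by 1, the outgoing electrons by 2 and 3, and the positron by 4. Their energies are $\varepsilon_i\gg m$, and
\begin{equation}
x_i=\frac{\varepsilon_i}{\varepsilon_1}\,,\quad \omega=\varepsilon_3+\varepsilon_4\,,\quad y=\frac{\omega}{\varepsilon_1}\,,\quad z_{3,4}=\frac{\varepsilon_{3,4}}{\omega}\,,\quad\kappa=z_3z_4\,.
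\end{equation}
A tilde denotes the permutation $2\leftrightarrow3$, including the spins. Each final state is counted once in the region $x_3<x_2$. The transverse coordinates $\bm r_i$, with $\bm r_{ij}=\bm r_i-\bm r_j$, satisfy $\bm r_1=x_2\bm r_2+x_3\bm r_3+x_4\bm r_4$. We put
\begin{equation}
\bm r=\bm r_{34}\,,\quad\bm\rho=z_3\bm r_3+z_4\bm r_4-\bm r_2\,,\quad\mbox{so that}\quad\bm r_{21}=-y\bm\rho\,,
\end{equation}
and denote by $\bm q$ and $\bm k$ the momenta conjugate to $\bm r$ and $\bm\rho$.

We first neglect the longitudinal momentum transfer $\Delta_\parallel$. It is shown in Sec.~\ref{Scr} that this does not change the Coulomb corrections to the spectrum. The field then acts instantaneously \cite{BKS}. It multiplies the light-front wave function by $U_i$ for each electron and by $U_i^*$ for each positron, where
\begin{equation}
U_i=U(\bm r_i)\,,\quad U(\bm b)=\exp\Big[-i\int_{-\infty}^\infty dz\,V\big(\sqrt{z^2+b^2}\big)\Big]\,.
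\end{equation}
In light-front perturbation theory, the matrix element for emission of a photon with the transverse polarization $i$ is $e\Gamma^i/\sqrt{8\omega}$, where $e^2=4\pi\alpha$ and
\begin{equation}
\Gamma^i=\frac{2k^i}{\omega}-\frac{(\bm\tau\cdot\bm p'-im)\tau^i}{\varepsilon'}-\frac{\tau^i(\bm\tau\cdot\bm p+im)}{\varepsilon}\,.
\end{equation}
Here $\varepsilon,\bm p$ and $\varepsilon',\bm p'$ are the energy and transverse momentum of the electron before and after emission. We choose the spin basis so that $\tau^1$ and $\tau^2$ are the two real Pauli matrices. The pair vertex follows by crossing, and the instantaneous interaction gives $V_I=e^2/\omega^2$. The product of the two vertices is $V_T=e^2u^iv^i/(8\omega^3x_2\kappa)$, where
\begin{align}
&u^i=2x_2k^i+y(\bm\tau\cdot\bm k)\tau^i+imy^2\tau^i\,,\nonumber\\
&v^i=z_3\tau^i(\bm\tau\cdot\bm q)-z_4(\bm\tau\cdot\bm q)\tau^i+im\tau^i\,.
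\end{align}
The matrix $u^i$ carries the spin indices $(2,1)$, and $v^i$ the indices $(3,4)$. The light-front energies $E_1$, $E_2$, and $E_3$ of the states $e^-$, $e^-\gamma$, and $e^-e^-e^+$ obey
\begin{align}
&E_2-E_1=\frac{D_1}{2\omega x_2}\,,\quad E_3-E_2=\frac{D_2}{2\omega\kappa}\,,\quad E_3-E_1=\frac{D}{2\omega x_2\kappa}\,,\nonumber\\
&D_1=k^2+y^2m^2\,,\quad D_2=q^2+m^2\,,\quad D=\kappa D_1+x_2D_2\,.
\end{align}
The field can act after the pair is created, while the photon is in flight, or before the photon is emitted. The weights of these three possibilities are
$$
\frac{V_T/(E_1-E_2)+V_I}{E_1-E_3}\,,\qquad\frac{V_T}{(E_1-E_2)(E_3-E_2)}\,,\qquad\frac{V_T/(E_3-E_2)+V_I}{E_3-E_1}\,.
$$
In units of $2e^2/\varepsilon_1$ they equal
\begin{equation}\label{psi}
\psi_a=\frac{x_2}{yD}\Big(\frac{u^iv^i}{4D_1}-\kappa\Big)\,,\quad\psi_b=-\frac{u^iv^i}{4yD_1D_2}\,,\quad\psi_c=\frac{\kappa}{yD}\Big(\frac{u^iv^i}{4D_2}+x_2\Big)\,,
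\end{equation}
and $\psi_a+\psi_b+\psi_c=0$.

To pass to the coordinate representation, we note that $x_2/(D_1D)$ and $\kappa/(D_2D)$ are the integrals of $(D_1+\nu D_2)^{-2}$ over $0<\nu<\nu_0$ and $\nu>\nu_0$, respectively, where $\nu_0=x_2/\kappa$. Therefore
\begin{align}\label{coord}
&\psi_a=\frac1y\Big(\frac{u^iv^i}{4}G_a-G_I\Big)\,,\quad\psi_c=\frac1y\Big(\frac{u^iv^i}{4}G_c+G_I\Big)\,,\quad G_I=\frac{\mu K_1(\mu X)}{4\pi^2X}\,,\nonumber\\
&G_a=\int_0^{\nu_0}\frac{d\nu}{8\pi^2\nu}K_0(S_\nu)\,,\quad G_c=\int_{\nu_0}^\infty\frac{d\nu}{8\pi^2\nu}K_0(S_\nu)\,,\nonumber\\
&S_\nu=m\sqrt{(y^2+\nu)(\rho^2+r^2/\nu)}\,,\quad X^2=\frac{r^2}{x_2}+\frac{\rho^2}{\kappa}\,,\quad\mu^2=m^2(x_2+\kappa y^2)\,.
\end{align}
Here $K_n$ are the modified Bessel functions, $\bm k=-i\bm\nabla_\rho$, and $\bm q=-i\bm\nabla_r$. Both $u^i$ and $v^i$ are now purely imaginary operators, so that all functions $\psi$ are real. With the notation $\langle\ldots\rangle=\frac12\sum_{\rm spins}(\ldots)$, the spectrum reads
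\begin{align}\label{cs}
&d\sigma=16\alpha^2dx_3dx_4\int d\bm r_1d\bm\rho\,d\bm r\,\langle|{\cal A}-\widetilde{\cal A}|^2\rangle\,,\nonumber\\
&{\cal A}=\psi_aU_2(U_3U_4^*-1)+\psi_c(U_1-U_2)\,.
\end{align}
The two terms of $\cal A$ are the impact-parameter forms of the amplitudes $T^{(1)}$ and $T^{(0)}$ of Ref.~\cite{KM16}. In the first term the pair interacts with the field, while the second describes virtual bremsstrahlung.

We shall need a bound on these functions. Both $G_a$ and $G_c$ are positive superpositions of Gaussians in $\rho$ and $r$, and $G_a+G_c=K_0(ym\rho)K_0(mr)/(4\pi^2)$. Hence each of them, and each of its derivatives $\partial_\rho$, $\partial_r$, $\partial_\rho\partial_r$, is bounded in modulus by the same quantity for the sum. Besides, $\mu X\ge m(y\rho+r)$ and $X^2\ge4\rho r$. It follows that
\begin{equation}\label{psibound}
|\psi_{a,c}|\le\frac{C}{r_{21}r_{34}}\,e^{-m(r_{21}+r_{34})/2}\,.
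\end{equation}
Here and below $C$ denotes constants that may depend on $\eta$ but not on the coordinates or on $x_i$.

\section{Coulomb field}\label{CF}

Let us write ${\cal A}-\widetilde{\cal A}=\sum_j\Psi_jW_j$. The four phase factors $W_j$ are $U_2U_3U_4^*$, $U_2$, $U_3$, and $U_1$, and their weights $\Psi_j$ are $\Psi_a=\psi_a-\widetilde\psi_a$, $\psi_b$, $-\widetilde\psi_b$, and $\Psi_c=\psi_c-\widetilde\psi_c$. The weights are real and their sum vanishes, so that
\begin{equation}\label{pairs}
\int d\bm r_1\langle|{\cal A}-\widetilde{\cal A}|^2\rangle=-\sum_{j<k}\langle\Psi_j\Psi_k\rangle\int d\bm b\,(2-2\,{\rm Re}\,W_jW_k^*)\,.
\end{equation}
On the right-hand side we keep the leptons fixed and integrate over the position $\bm b$ of the nucleus.

Five of the six products $W_jW_k^*$ contain only two charges. For $V=-\eta/r$ their phases are, up to a sign,
\begin{equation}
\phi_{il}=2\eta\ln\frac{|\bm b-\bm r_i|}{|\bm b-\bm r_l|}\,.
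\end{equation}
The sixth product, $U_2U_3U_4^*U_1^*$, contains four charges, $e_2=e_3=1$ and $e_1=e_4=-1$. Its phase is $\phi=\phi_{21}+\phi_{34}$, and its dipole moment is $\bm d=\bm r_{21}+\bm r_{34}$. We define the function $g$ by
\begin{equation}\label{gdef}
\int d\bm b\,(2-2\cos\phi-\phi^2)=-4\pi\eta^2\big[f(\eta)\,\bm d^2+g(\bm r_1,\bm r_2,\bm r_3,\bm r_4)\big]\,.
\end{equation}
For two charges the same formula holds with $g=0$. This known result is recovered in the next subsection.

If $\bm d_j$ is the dipole moment of the state $j$, then $\sum_j\Psi_j=0$ implies
$$-\sum_{j<k}\Psi_j\Psi_k(\bm d_j-\bm d_k)^2=\Big(\sum_j\Psi_j\bm d_j\Big)^2\,.$$
Subtracting the Born term from Eq.~\eqref{pairs}, we thus obtain the Coulomb corrections to the spectrum:
\begin{align}\label{main}
&\frac{d\sigma_C}{dx_3dx_4}=-\frac{\alpha^2\eta^2}{\pi m^2}\big[f(\eta)B(x_3,x_4)+H(x_3,x_4,\eta)\big]\,,\nonumber\\
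&B=64\pi^2m^2\int d\bm\rho\,d\bm r\,\big\langle\big(\bm r_{34}\psi_a+\bm r_{12}\psi_c-\bm r_{24}\widetilde\psi_a-\bm r_{13}\widetilde\psi_c\big)^2\big\rangle\,,\nonumber\\
&H=-64\pi^2m^2\int d\bm\rho\,d\bm r\,\langle\Psi_a\Psi_c\rangle\,g\,.
\end{align}
The Born integral $\int d\bm b\,\phi^2$ grows as $4\pi\eta^2\bm d^2\ln b_{max}$, where $b_{max}\sim\min(r_{scr},1/|\Delta_\parallel|)$. Thus $B$ is the coefficient of the large logarithm in the Born spectrum, and $fB$ is what the Bethe-Maximon rule would give. The term $H$ is the deviation from this rule.

\subsection{Function $g$}

We calculate $g$ by separating the holomorphic and antiholomorphic factors, a technique familiar from conformal field theory and string theory \cite{DF,KLT,BD}. In this calculation transverse vectors are complex numbers, $\lambda=i\eta$, and a bar denotes complex conjugation of the coordinates at fixed $\lambda$. Let $a_1=r_1$, $s_1=r_2-r_1$, $a_2=r_4$, $s_2=r_3-r_4$, and $d=s_1+s_2$. Then $e^{i\phi}=\Phi\bar\Phi$, where
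\begin{equation}\label{Phi}
\Phi(b)=\prod_{j=1,2}\Big(\frac{b-a_j-s_j}{b-a_j}\Big)^\lambda=1-\frac{\lambda d}{b}+O(b^{-2})
\end{equation}
with the principal branch in each factor.

Consider the rays $b=a_j+ts_j$, $t>0$, with the directions $\theta_j=\arg s_j$. The point $r_1$ lies between $r_2$ and a point of the segment $[r_4,r_3]$. Hence the rays do not intersect, apart from collinear configurations, which have zero measure. Let $\Phi_j(t)$ be the other factor of the product \eqref{Phi} evaluated on the ray $j$. We introduce the Euler integrals
\begin{align}\label{PN}
&P_j=\frac{\sin\pi\lambda}{\pi}\,s_j\int_0^1dt\Big(\frac{1-t}{t}\Big)^\lambda\Phi_j(t)\,,\nonumber\\
&N_j=\lim_{R\to\infty}\Big\{s_j\int_1^{R/|s_j|}dt\Big[\Big(\frac{t-1}{t}\Big)^\lambda\Phi_j(t)-1\Big]+\lambda d\ln R\Big\}-a_j-s_j\,.
\end{align}
Integration of $\Phi$ over a large circle shows that $P_1+P_2=\lambda d$.

In the disk $|b|<R$ cut along the rays, $\Phi$ has a single-valued primitive $F$. By the Stokes theorem, $\int d\bm b\,\Phi\bar\Phi=\frac i2\oint F\bar\Phi\,d\bar b$. The boundary has three kinds of pieces.

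(i) On the two sides of the segment $0<t<1$, the functions $\Phi$ and $F-F(a_j)$ carry the factors $e^{\pm i\pi\lambda}$, while $\bar\Phi$ carries $e^{\mp i\pi\lambda}$. The product $[F-F(a_j)]\bar\Phi$ therefore cancels between the sides, and the segment contributes $\pi\bar P_jF(a_j)$.

(ii) For $t>1$ the function $\bar\Phi$ is continuous and $F$ jumps by $2\pi iP_j$. This piece contributes $-\pi P_j(\bar b_j-\lambda\bar d\ln R+\bar N_j)$, where $b_j$ is the point at which the ray meets the circle.

(iii) On the circle $b=Re^{i\theta}$, with a suitable additive constant in $F$,
$$F=b-\lambda d\ln R+\beta(\theta)+O(1/R)\,,\quad\beta(\theta)=i\sum_jP_j\big[\pi-\{\theta-\theta_j\}\big]\,,$$
where the braces reduce an angle to the interval $(0,2\pi)$. The circle contributes $\pi R^2+\pi\lambda^2|d|^2\ln R+\pi\sum_jP_j\bar b_j$.

Averaging $F$ over the two sides of a ray gives $F(a_j)=\beta_j-N_j-\pi P_j\cot\pi\lambda$. Here $\beta_1=i(\pi-\theta_{12})P_2$, $\beta_2=-i(\pi-\theta_{12})P_1$, and $\theta_{12}=\{\theta_1-\theta_2\}$. The sum of all contributions at $R\to\infty$ is
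\begin{align}\label{stokes}
&\int_{|b|<R}d\bm b\,(e^{i\phi}-1)=2\pi\lambda^2|d|^2\ln R-\pi{\cal N}\,,\nonumber\\
&{\cal N}=\sum_{j=1,2}\big(P_j\bar N_j+\bar P_jN_j+\pi P_j\bar P_j\cot\pi\lambda\big)-i(\pi-\theta_{12})(\bar P_1P_2-P_1\bar P_2)\,.
\end{align}

For two charges with $a=0$ and $s=1$ we have $P=\lambda$ and $N=1-\lambda+\lambda^2\sum_{n\ge1}[n(n+\lambda)]^{-1}$. Hence ${\rm Re}\,{\cal N}=2\eta^2[1-f(\eta)]$, and by scaling
\begin{equation}
\int_{|b|<R}d\bm b\,(2-2\cos\phi_{il})=4\pi\eta^2r_{il}^2\big[\ln(R/r_{il})+1-f(\eta)\big]\,,
\end{equation}
where $r_{il}=|\bm r_{il}|$. This proves Eq.~\eqref{gdef} for two charges. The Born integral is bilinear in the charges, so that for four charges it equals $4\pi\eta^2[|d|^2(\ln R+1)+\sum_{i<l}e_ie_lr_{il}^2\ln r_{il}]$. Subtracting it, we find
\begin{equation}\label{g}
g=[1-f(\eta)]\,|d|^2+\sum_{i<l}e_ie_l\,r_{il}^2\ln r_{il}-\frac{{\rm Re}\,{\cal N}}{2\eta^2}\,.
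\end{equation}
Equations \eqref{coord}, \eqref{main}, and \eqref{g} determine the Coulomb corrections for all energy fractions.

For estimates another form is convenient. Subtracting from Eq.~\eqref{gdef} its versions for the pairs $(2,1)$ and $(3,4)$, we obtain $g=g_++g_-$, where
\begin{align}\label{gpm}
&g_+=\frac{1}{2\pi\eta^2}\int d\bm b\,(1-\cos\phi_{21})(1-\cos\phi_{34})\,,\nonumber\\
&g_-=\frac{1}{2\pi\eta^2}\int d\bm b\,(\phi_{21}\phi_{34}-\sin\phi_{21}\sin\phi_{34})-2f(\eta)\,\bm r_{21}\cdot\bm r_{34}\,.
\end{align}
Put $\delta_{il}=\sin\phi_{il}-\phi_{il}$. By the Cauchy-Schwarz inequality and scaling, $g_+$ and $\int d\bm b\,\delta_{21}\delta_{34}$ are bounded by $Cr_{21}r_{34}$. The integral $\int d\bm b\,\delta_{34}\phi_{21}$ is the difference of the values of $2\eta\int d\bm b\,\delta_{34}\ln|\bm b-\bm x|$ at $\bm x=\bm r_2$ and $\bm x=\bm r_1$. The gradient of this function is bounded by $Cr_{34}$, because $\delta_{34}$ has only logarithmic singularities and decreases as $b^{-3}$. The integral of $\delta_{21}\phi_{34}$ is treated in the same way. Since $g$ is symmetric in $\bm r_2$ and $\bm r_3$,
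\begin{equation}\label{gbound}
|g|\le C\min(r_{21}r_{34},\,r_{31}r_{24})\,.
\end{equation}

\subsection{Diagonal terms and convergence}

Let $B_a$ and $B_c$ be the contributions of $(\bm r_{34}\psi_a)^2$ and $(\bm r_{12}\psi_c)^2$ to $B$. In the momentum representation, $\bm r_{34}=i\bm\nabla_q$ and $\bm r_{12}=iy\bm\nabla_k$. After averaging over the directions of $\bm k$ and $\bm q$, the instantaneous term does not interfere with the transverse one, and
$$\tfrac12{\rm Tr}\,u^iu^{j\dagger}=\delta^{ij}[(1+x_2^2)k^2+y^4m^2]\,,\quad\tfrac12{\rm Tr}\,v^iv^{j\dagger}=\delta^{ij}[(1-2\kappa)q^2+m^2]\,.$$
We also use the integrals
$$\int\frac{d\bm q}{(2\pi)^2}\Big(\nabla^j\frac{1}{q^2+M^2}\Big)^2=\frac{1}{6\pi M^4}\,,\quad\int\frac{d\bm q}{(2\pi)^2}\Big(\nabla^j\frac{q^i}{q^2+M^2}\Big)^2=\frac{1}{3\pi M^2}\,.$$
With $\xi=\kappa y^2/x_2$, the result is
\begin{align}\label{BaBc}
&B_a=\frac{4}{3y^2}\int_\xi^\infty dw\Big\{\frac1w\Big[\frac{1+x_2^2}{2}-\frac{x_2\xi}{w}\Big]\Big[\frac{2(1-2\kappa)}{1+w}+\frac{1}{(1+w)^2}\Big]+\frac{4x_2\kappa}{(1+w)^2}\Big\}\,,\nonumber\\
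&B_c=\frac{4}{3y^2}\int_{1/\xi}^\infty dw\Big\{\frac1w\Big[\frac{1-2\kappa}{2}+\frac{\kappa}{\xi w}\Big]\Big[\frac{2(1+x_2^2)}{1+w}+\frac{y^2}{(1+w)^2}\Big]+\frac{4x_2\kappa}{(1+w)^2}\Big\}\,.
\end{align}
The term $B_a$ alone reproduces the spectrum of Ref.~\cite{IKSS}, Eqs.~(8), (9), and (12) there, for a projectile of mass $m$.

Both integrands are bounded by $C/[w(1+w)]$, whence
\begin{equation}\label{Bbound}
B_a\le Cy^{-2}\ln(1+1/\xi)\,,\quad B_c\le Cy^{-2}\ln(1+\xi)\,.
\end{equation}
In the region $x_3<x_2$ we have $\widetilde y>1/2$, so that $B_c$, $\widetilde B_a$, and $\widetilde B_c$ grow at most logarithmically. By the Cauchy-Schwarz inequality, $|B-B_a|$ does not exceed $C/y$ times logarithms of the $x_i$.

By Eq.~\eqref{gbound}, the contribution of $\psi_a\psi_c$ to $H$ is bounded by $C(B_aB_c)^{1/2}$, and that of $\widetilde\psi_a\widetilde\psi_c$ by $C(\widetilde B_a\widetilde B_c)^{1/2}\le C$. For the mixed products we use Eqs.~\eqref{psibound} and \eqref{gbound} together with $d\bm\rho\,d\bm r=d\bm r_{31}d\bm r_{24}/\widetilde y^2$:
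\begin{equation}\label{mixed}
m^2\int d\bm\rho\,d\bm r\,|\psi\,\widetilde\psi\,g|\le\frac{Cm^2}{\widetilde y^2}\int\frac{d\bm r_{31}d\bm r_{24}}{r_{31}r_{24}}\,e^{-m(r_{31}+r_{24})/2}\le C\,.
\end{equation}
Therefore
\begin{equation}\label{Hbound}
|H|\le Cy^{-1}\ln^{1/2}(2/y)\,.
\end{equation}
Since $dx_3dx_4=y\,dy\,dz_3$, both $B-B_a$ and $H$ are absolutely integrable over the region $x_3<x_2$. Only $B_a$ produces logarithms of the energy.

\subsection{Asymptotic forms of the function $H$}

We now show in two limits that $H$ is nonzero and is not a multiple of $f(\eta)$.

Let first $y\ll1$, and consider $H_+=[H(x_3,x_4)+H(x_4,x_3)]/2$, which enters the distribution over the energy loss $\omega$. The terms with a tilde are $O(1)$. The product $\langle\psi_a\psi_c\rangle$ is even under $3\leftrightarrow4$, so that only $g_+$ contributes. As $r_{21}=y\rho$ is small, the region $y\rho\ll|\bm b-\bm r_1|\ll\rho$ gives
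\begin{equation}
g_+=y^2\rho^2\Big[1-\cos\Big(2\eta\ln\frac{r_{31}}{r_{41}}\Big)\Big]\ln\frac1y+O(y^2)\,.
\end{equation}
At $y\to0$ we have $u^i=2k^i$ and $\kappa/(D_2D)=(1/D_2-1/D)/k^2$. The Fourier transforms become
\begin{align}
&y\psi_b=\frac{m}{8\pi^2\rho^2}\Big[\Lambda\frac{K_1(mr)}{r}+(\bm\tau\cdot\bm\rho)K_0(mr)\Big]\,,\nonumber\\
&y\psi_c=-\frac{m}{8\pi^2\rho^2}\Big[(\Lambda-2\rho^2)\frac{K_1(mX)}{X}+(\bm\tau\cdot\bm\rho)K_0(mX)\Big]\,,\nonumber\\
&\Lambda=z_3(\bm\tau\cdot\bm\rho)(\bm\tau\cdot\bm r)-z_4(\bm\tau\cdot\bm r)(\bm\tau\cdot\bm\rho)\,,
\end{align}
and $\psi_a=-\psi_b-\psi_c$. Let $\zeta=r^2/X^2$, and let $\theta$ be the angle between $\bm\rho$ and $\bm r$. Then $d\bm\rho\,d\bm r=\pi\kappa X^3dX\,d\zeta\,d\theta$ and $r_{31}^2/r_{41}^2=z_4t/[z_3(1-t)]$, where
$$t=z_3(1-\zeta)+z_4\zeta+2\sqrt{\kappa\zeta(1-\zeta)}\cos\theta\,.$$
The integral over $X$ is taken by means of
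\begin{align}
&\sqrt\zeta\int_0^\infty dx\,x^3K_1(x\sqrt\zeta)K_1(x)=A(\zeta)=\frac{2(1-\zeta^2+2\zeta\ln\zeta)}{(1-\zeta)^3}\,,\nonumber\\
&\int_0^\infty dx\,x^3K_0(x\sqrt\zeta)K_0(x)=-\frac{2(1-\zeta+\ln\zeta)}{(1-\zeta)^2}-A(\zeta)\,,
\end{align}
which equal $2/3$ and $1/3$ at $\zeta=1$. We obtain
\begin{align}\label{soft}
&H_+=-4\kappa\ln\frac1y\int_0^1d\zeta\int_0^{2\pi}\frac{d\theta}{2\pi}\Big[1-\cos\Big(\eta\ln\frac{z_4t}{z_3(1-t)}\Big)\Big]{\cal K}+O(1)\,,\nonumber\\
&{\cal K}=-\frac{2(1-\zeta+\ln\zeta)}{(1-\zeta)^2}-1-\Big(A-\frac23\Big)\frac{(t-z_4)^2}{1-\zeta}-A\,\frac{(t-z_3)(t-z_4)}{\zeta}\,.
\end{align}
The kernel $\cal K$ is absolutely integrable, and its average over $\zeta$ and $\theta$ is $\frac43(1-2\kappa)$. Thus the coefficient of $\ln(1/y)$ tends to $-\frac{16}{3}\kappa(1-2\kappa)\neq0$ in the formal limit $\eta\to\infty$, whereas $f(\eta)$ grows as $\ln\eta$. The two functions are not proportional.

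The term \eqref{soft} is the interference of the two mechanisms of pair production, which cancels in the Born distribution over $\omega$ by charge parity. Beyond the Born approximation it survives, but relative to $B_a$ it is suppressed by $y^2$. This agrees with the smallness found numerically in Ref.~\cite{KM17b}.

There is no such suppression at the hard end of the positron spectrum, $x_2,x_3\to0$ at fixed $x_2/x_3$, where $B$ and $H$ both have finite limits. In this limit $\bm r_4=\bm r_1$, and we take this point as the origin. Then
\begin{equation}
\psi_{a,c}=-\frac14\big[(\bm\tau\cdot\bm\nabla_2+m)\tau^i\big]_{21}\big[(\bm\tau\cdot\bm\nabla_3+m)\tau^i\big]_{34}G_{a,c}\,,
\end{equation}
where $G_{a,c}$ depend only on the lengths $r_2$ and $r_3$. Taking the traces, we find
\begin{equation}
4\langle\psi_a\psi_c\rangle=\partial_2\partial_3G_a\,\partial_2\partial_3G_c+m^2(\partial_2G_a\,\partial_2G_c+\partial_3G_a\,\partial_3G_c)+m^4G_aG_c>0\,,
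\end{equation}
and similarly for $\langle\widetilde\psi_a\widetilde\psi_c\rangle$. Because $\tau^i\tau^j\tau^i=0$, the mixed products are proportional to $\bm r_2\cdot\bm r_3$ and contain one derivative with respect to each length. Since $G_a$ is regular at $r_2=0$ and $G_c$ at $r_3=0$, the function $(r_2^2+r_3^2)\langle\Psi_a\Psi_c\rangle$ is absolutely integrable.

Let us continue Eq.~\eqref{gdef} to $\eta=i\eta'$ with $\eta'\to1/2$ from below. The double charge at the origin gives the singularity $-(r_2r_3/b^2)^{2\eta'}$ in the integrand. Hence $(1-2\eta')g\to-r_2r_3$, while $(1-2\eta')|g|$ remains bounded by a constant times $r_2^2+r_3^2$. Consequently
\begin{equation}\label{pole}
\lim_{\eta'\to1/2}(1-2\eta')H=64\pi^2m^2\int d\bm r_2d\bm r_3\,r_2r_3\langle\psi_a\psi_c+\widetilde\psi_a\widetilde\psi_c\rangle>0\,.
\end{equation}
The function $f(\eta)$ is regular for $|\eta|<1$. Thus the Bethe-Maximon rule fails in the leading order at the end of the positron spectrum. Moreover, the expansion of this limiting spectrum in $Z\alpha$ diverges for $Z\alpha>1/2$, in particular for gold and lead, although Eq.~\eqref{main} is finite for all real $\eta$.

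\section{Effect of screening}\label{Scr}

We now show that Eq.~\eqref{main} holds in an atomic field for any value of $\Delta_\parallel r_{scr}$.

By Eq.~\eqref{psibound}, $r_{21}$ and $r_{34}$ are at most of order $1/m$ in $\psi_{a,c}$. In $\psi_c$ the same is true of $\rho$, because $y^2+\nu\ge(2-y)^2\ge1$ for $\nu\ge\nu_0$. In $\widetilde\psi_{a,c}$ all distances are at most of order $1/m$, because $\widetilde y>1/2$. Hence the four leptons are close to each other in every product except $\psi_a^2$.

In the square of the first term of $\cal A$, the factor $U_2$ cancels and only the pair, of size $r_{34}\lesssim1/m$, interacts with the field. This cancellation is the one found in Ref.~\cite{KM17a}, and it persists at $\Delta_\parallel\ne0$. Indeed, $T^{(1)}$ in Eq.~(16) of Ref.~\cite{KM16} is a convolution in $\bm p_{2\perp}$ with the Fourier transform of $U$, and such a convolution preserves $\int d\bm p_{2\perp}|T^{(1)}|^2$. It is therefore sufficient to consider a system of size $\lesssim1/m$.

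At $\Delta_\parallel=0$ the integrand in Eq.~\eqref{gdef} decreases as $b^{-4}$. The integral is determined by $b\sim1/m$, where the phase differences are those of the Coulomb field. Screening changes it only by a power of $1/(mr_{scr})$.

To restore $\Delta_\parallel$ we extend the argument given for bremsstrahlung in Ref.~\cite{LMSS}. Since $|\Delta_\parallel|\sim m^2/\min\varepsilon_i\ll m$, it affects only transverse momentum transfers $\Delta_\perp\ll m$, that is, impact parameters $b\gg1/m$. There the potential energy of the state $j$ can be expanded about the center of energy. The monopole term is the same for all states, as they have the same charge. It gives an overall phase factor $W(\bm b)$ wherever the vertices are located, with $W=U$ for the whole system and $W=1$ for the pair. The dipole term $\bm d_j\cdot\bm\nabla_\perp V$ is small and acts once. Hence the amplitude is
\begin{equation}
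\int d\bm b\,e^{-i\bm\Delta_\perp\cdot\bm b}\,W(\bm b)\,\bm M\cdot\bm E(\bm b,\Delta_\parallel)\,,\quad\bm E(\bm b,\Delta_\parallel)=\int dz\,e^{-i\Delta_\parallel z}\bm\nabla_\perp V\,,
\end{equation}
where $\bm M$ depends on $\bm k$, $\bm q$, $x_i$, and the spins, but not on the potential.

The difference between the squared amplitudes at $\Delta_\parallel\ne0$ and at $\Delta_\parallel=0$ is concentrated at $\Delta_\perp\ll m$. It can be integrated over the whole plane of $\bm\Delta_\perp$, and the Parseval identity gives
\begin{equation}
(2\pi)^2\int d\bm b\,\big[|\bm M\cdot\bm E(\bm b,\Delta_\parallel)|^2-|\bm M\cdot\bm E(\bm b,0)|^2\big]\,.
\end{equation}
This expression is exactly quadratic in $V$ and belongs to the Born cross section. Thus Eq.~\eqref{main} is valid for any degree of screening, up to power corrections in $m/\varepsilon_i$ and $1/(mr_{scr})$.

\section{Impact of the Coulomb corrections on the total cross section}

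Let 2 be the faster final electron, so that $\omega$ is the energy loss. We divide the range of $\omega$ at a point $\omega_0$ with $m\ll\omega_0\ll\varepsilon_1$.

For $\omega>\omega_0$ we use Eq.~\eqref{main}. The strips in which one of the energies is of order $m$ give a power correction in $m/\omega_0$. In all terms except $B_a$ the integration can be extended to $y=0$ with an error of order $\omega_0/\varepsilon_1$, up to logarithms. In particular, $H$ gives the convergent integral
\begin{equation}\label{h}
h(\eta)=\int_{x_3<x_2}dx_3dx_4\,H(x_3,x_4,\eta)\,.
\end{equation}
The integral over $x_3<x_2$ of a term plus its image under $2\leftrightarrow3$ equals the integral of this term over all $x_3$ and $x_4$. The contribution of $\psi_a\psi_c$ to $B$ is odd under $3\leftrightarrow4$ and drops out.

From Eq.~\eqref{BaBc} we have
$$\int_0^1dz_3\,B_a=\frac{4}{3y^2}\big[x_2F_1(y^2/x_2)+y^2F_2(y^2/x_2)\big]\,.$$
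The Mellin transforms $M_n(s)=\int_0^\infty dx\,x^{s-1}F_n(x)$ reduce to beta functions:
\begin{equation}
M_1=\frac{7-5s+2s^2-2s^3}{1+s}M_0\,,\quad M_2=\frac{7-7s+2s^2}{2}M_0\,,\quad M_0=\frac{\pi\,{\rm B}(1-s,1-s)}{s(3-2s)\sin\pi s}\,.
\end{equation}
For $y_0=\omega_0/\varepsilon_1\to0$ and a contour with $0<{\rm Re}\,s<1/2$,
\begin{equation}\label{MB}
\int_{y>y_0}dx_3dx_4\,B_a=\frac43\int\frac{ds}{2\pi i}\Big[M_1\frac{y_0^{-2s}}{2s}+M_1{\rm B}(-2s,2+s)+M_2{\rm B}(2-2s,1+s)\Big]\,.
\end{equation}
The first term is $\frac43\int_{y_0}^\infty F_1(y^2)dy/y$ and corresponds to a charge moving along a straight line. The residue at $s=0$ gives $\frac{28}{9}l^2+\frac{80}{27}l+\frac{404}{81}$ with $l=\ln(\varepsilon_1/\omega_0)$, as in Ref.~\cite{IKSS}.

Let $c_a$ be the sum of the other two terms, and $c_c$ the integral of $B_c$, which is treated in the same way. Then
\begin{align}\label{cacc}
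c_a&=\frac23\int\frac{ds}{2\pi i}\frac{\pi^2}{\sin^2\pi s}\,\frac{1}{(1-s)(3-2s)}\Big[\frac{7-7s+2s^2}{2-s}-\frac{7-5s+2s^2-2s^3}{s(1-2s)}\Big]\nonumber\\
&=\frac{20}{9}-\frac{89\pi^2}{54}\,,\nonumber\\
c_c&=\frac43\int\frac{ds}{2\pi i}\frac{\pi^2}{\sin^2\pi s}\,\frac{4+3s+2s^2-3s^3}{s(2+s)(1+2s)(3+2s)}=\frac{77\pi^2}{54}-\frac{1099}{81}\,.
\end{align}
These integrals are taken by partial fractions. A fraction $1/(s-p)$ gives $\sum_{n\ge1}(n-p)^{-2}$ for $p\le0$ and $-\sum_{n\ge0}(n+p)^{-2}$ for $p\ge1/2$.

As $B$ multiplies the Born logarithm, each of these constants must also multiply $\ln(2\varepsilon_1/m)$ in the unscreened Born total cross section, taken in units of $\alpha^2\eta^2/(\pi m^2)$. This provides a check. The constant $c_c$ is the coefficient in Eq.~(15) of Ref.~\cite{LLS}. The constant $c_a$ is the difference between the coefficient $\frac{430}{27}-\frac{25\pi^2}{18}$ in Eq.~(14) of Ref.~\cite{LLS} and Racah's coefficient $\frac{370}{27}+\frac{7\pi^2}{27}$ for a heavy projectile.

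For the same reason, the integral $c_x$ of the mixed products $\psi\widetilde\psi$ in $B$ is the coefficient of the logarithm in the Born contribution due to the identity of the electrons. We take it from Eq.~(16) of Ref.~\cite{LLS}, which agrees with Ref.~\cite{KLS}:
\begin{equation}
c_x=-\frac{748\zeta_3}{105}-\frac{2729}{630}+\frac{13591\pi^2}{4725}-\frac{16}{7}\pi^2\ln2\,,
\end{equation}
where $\zeta_3=\sum_{n\ge1}n^{-3}$. Numerically, $c_a\approx-14.044$, $c_c\approx0.505$, and $c_x\approx-0.143$. Collecting all terms, we obtain
\begin{align}\label{cut}
&\sigma_C(\omega>\omega_0)=-\frac{\alpha^2\eta^2}{\pi m^2}\Big\{f(\eta)\Big[\frac{28}{9}l^2+\frac{80}{27}l+c_0\Big]+h(\eta)\Big\}\,,\nonumber\\
&c_0=\frac{404}{81}+c_a+c_c+c_x=\frac{12541\pi^2}{4725}-\frac{60611}{5670}-\frac{748\zeta_3}{105}-\frac{16}{7}\pi^2\ln2\approx-8.694\,.
\end{align}

For $\omega<\omega_0$ the pair need not be relativistic, but the fast electron is described by eikonal wave functions. During the formation time of the pair, which is at most of order $\omega/m^2$, scattering displaces it by about $\omega/(m\varepsilon_1)\ll1/m$. The effects of this displacement, of recoil, and of exchange are of relative order $\omega/\varepsilon_1$, up to logarithms. For $\omega\gg m$ this is also seen from the bounds of Sec.~\ref{CF}.

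The amplitude is then proportional to $\int d\bm b\,e^{-i\bm p_{2\perp}\cdot\bm b}U(\bm b)a(\bm b)$, where $a(\bm b)$ is the amplitude of pair production by a charge moving along a straight line at the impact parameter $\bm b$. The factor $U$ disappears after integration over $\bm p_{2\perp}$. We can therefore use Eqs.~(5) and (6) of Ref.~\cite{LM}:
\begin{equation}\label{cl}
\sigma_C(\omega<\omega_0)=\frac\alpha\pi\int_{2m}^{\omega_0}\frac{d\omega}{\omega}\int_{Q_0^2}^\infty\frac{dQ^2}{Q^2}\Big[\Big(1-\frac{Q_0^2}{Q^2}\Big)\sigma_\perp(\omega,Q^2)+\sigma_\parallel(\omega,Q^2)\Big]\,.
\end{equation}
Here $Q_0=m\omega/\varepsilon_1$, and $\sigma_{\perp,\parallel}$ are the Coulomb corrections to the cross sections of pair production by transverse and longitudinal virtual photons, exact in $\omega$. In particular, $\sigma_\perp(\infty,0)=-28\alpha\eta^2f(\eta)/(9m^2)$ and $\sigma_\parallel(\omega,0)=0$.

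If $\sigma_{\perp,\parallel}$ are replaced by their values at $\omega=\infty$, Eq.~\eqref{cl} extends the first term of Eq.~\eqref{MB} down to $\omega=2m$. This turns $l$ into $L=\ln(\varepsilon_1/2m)$. The remainder is determined by the function
$$\vartheta(\omega,Q^2)=\frac{\sigma_\perp(\omega,Q^2)+\sigma_\parallel(\omega,Q^2)-\sigma_\perp(\infty,Q^2)-\sigma_\parallel(\infty,Q^2)}{\sigma_\perp(\infty,0)}\,.$$
Its integral converges at $\omega\sim m$, where $Q_0\ll m$. We subtract and add $\vartheta(\omega,0)$ at $Q<m$, and use
$$\int_{Q_0^2}^{m^2}\frac{dQ^2}{Q^2}\Big(1-\frac{Q_0^2}{Q^2}\Big)\simeq2L-1-2\ln\frac{\omega}{2m}\,.$$
The remainder then equals $(\alpha/\pi)\sigma_\perp(\infty,0)(GL+G_1)$, where
\begin{align}\label{G}
&G=2\int_{2m}^\infty\frac{d\omega}{\omega}\,\vartheta(\omega,0)\,,\nonumber\\
&G_1=\int_{2m}^\infty\frac{d\omega}{\omega}\Big\{\int_0^\infty\frac{dQ^2}{Q^2}\big[\vartheta(\omega,Q^2)-\Theta(m-Q)\vartheta(\omega,0)\big]-\Big(1+2\ln\frac{\omega}{2m}\Big)\vartheta(\omega,0)\Big\}\,,
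\end{align}
and $\Theta$ is the step function. The function $G$ was introduced in Ref.~\cite{LM}, where it was found to vary in the Coulomb field from $-6.6$ at $Z=1$ to $-6.14$ at $Z=100$.

The parameter $\omega_0$ cancels in the sum of Eqs.~\eqref{cut} and \eqref{cl}, and the Coulomb corrections to the total cross section are
\begin{equation}\label{total}
\sigma_C=-\frac{\alpha^2\eta^2}{\pi m^2}\Big\{\frac{28}{9}f(\eta)\Big[L^2+\Big(G+\frac{20}{21}\Big)L+G_1\Big]+c_0f(\eta)+h(\eta)\Big\}\,.
\end{equation}
The choice $\omega_0=\sqrt{m\varepsilon_1}$ shows that the errors made in the two regions vanish as a power of $m/\varepsilon_1$.

The coefficient of $L^2$ is half of that in Ref.~\cite{KM16}, as stated in Ref.~\cite{KM17b}. The coefficient of $L$ is the same as for a heavy projectile \cite{LM}. The electron first differs from a charge moving along a straight line with the same velocity in the term without a logarithm. The difference of their Coulomb corrections is
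\begin{equation}\label{diff}
\sigma_C-\sigma_C^{\rm line}=-\frac{\alpha^2\eta^2}{\pi m^2}\big[(c_a+c_c+c_x)f(\eta)+h(\eta)\big]\approx\frac{\alpha^2\eta^2}{\pi m^2}\big[13.68\,f(\eta)-h(\eta)\big]\,.
\end{equation}
Neither Eq.~\eqref{cut} nor Eq.~\eqref{diff} requires information on slow pairs.

\section{Conclusion}

We have obtained the Coulomb corrections to the spectrum of high-energy electroproduction exactly in $Z\alpha$, with all diagrams included and for any degree of screening, Eq.~\eqref{main}. Besides the term prescribed by the Bethe-Maximon rule, they contain a term due to the interference between the scattering of the incoming electron and that of the three final leptons. Its kernel is given by Eq.~\eqref{g}. This term is suppressed at small energy loss, Eq.~\eqref{soft}, but not at the hard end of the positron spectrum, Eq.~\eqref{pole}.

The Coulomb corrections to the total cross section are given by Eq.~\eqref{total} with all terms that do not vanish at high energy. The constant $c_0$ is found in closed form. The energy-independent quantities $h$ and $G_1$ are expressed as convergent integrals, Eqs.~\eqref{h} and \eqref{G}, and have not been evaluated numerically here. The first is fully specified by the formulas of this paper. The second, like $G$, requires the exact cross sections of photoproduction at $\omega\sim m$, in this case for a virtual photon.

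\end{document}
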